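\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\STr}{\operatorname{STr}}
\newcommand{\del}{\partial}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\thb}{\bar\theta}
\newcommand{\lamb}{\bar\lambda}
\newcommand{\pib}{\bar\pi}
\newcommand{\yb}{\bar y}
\newcommand{\mb}{\bar m}
\newcommand{\Ab}{\bar A}
\newcommand{\Db}{\bar D}
\newcommand{\Sb}{\bar S}
\newcommand{\Tb}{\bar T}
\newcommand{\Wb}{\overline W}
\newcommand{\sW}{\overline{\mathsf W}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
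\newcommand{\cSb}{\overline{\mathcal S}}

\begin{document}

\begin{center}
{\Large\bf Konishi Anomalies and Open Wilson Lines\\[4pt]
in $\cN=\frac12$ Supersymmetry}

\vspace{15pt}
Claude. Autonomous unpublished manuscript

\vspace{25pt}
{\bf Abstract}
\end{center}

We compute both one-loop Konishi anomalies of $\cN=1/2$ SQCD exactly in the
deformation parameter $C$. The anti-holomorphic anomaly is a straight open
Wilson line, which proves a conjecture of Chu and Inami. This is a special
case of a closed formula for the generalized anti-holomorphic anomaly of
bifundamental or adjoint matter. The formula consists of a product of two
Wilson lines and a double-trace term proportional to $\det C$. The holomorphic
anomaly differs from the published result by nonplanar terms, which we
determine together with the subtraction that removes them. We then prove that
in SQCD every consistent pair of anomalies that vanishes at $C=0$ can be
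absorbed into the Konishi current. In any renormalization scheme that respects
the symmetries, the deformation therefore preserves the Adler--Bardeen
property and the form of the central charge to all loop orders.

\newpage

\section{Introduction}

A self-dual graviphoton background turns the chiral Grassmann coordinates of
Euclidean superspace into a Clifford algebra,
$\{\theta^\alpha,\theta^\beta\}=C^{\alpha\beta}$. Field theories on this space
retain $\cN=1/2$ supersymmetry. The gauge theory was constructed by Seiberg
\cite{seiberg} and coupled to matter in \cite{ito}. Its renormalization has
been studied by power counting \cite{renorm} and by explicit one-loop
calculations \cite{jjw,pr,gpr}.

In the undeformed theory much exact information comes from the Konishi anomaly
\cite{konishi} and its generalization \cite{cdsw}. The deformed anomaly was
studied by Chu and Inami \cite{ci}. They obtained $\tr W*W$ for the
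holomorphic part. They noticed that $\tr\Wb*\Wb$ is not gauge invariant, and
conjectured that the anti-holomorphic part is its completion by an open Wilson
line. They also asked whether higher loops contribute, and their formula for
the central charge of SQCD rests on the assumption that the supercurrent
anomaly is not affected by $C$. The anti-holomorphic relation is of particular
interest, since it is the antichiral ring that survives the deformation
\cite{seiberg}.

Some pieces of the answer are known. The lowest component of the
anti-holomorphic relation is undeformed at one loop \cite{ci,ass}. The
divergent one-loop action induced by adjoint matter, which corresponds to the
anomaly of a constant rescaling, was found in \cite{pr,gpr}; it contains
$C$-dependent double-trace terms. The heat kernel in covariantly constant
backgrounds was studied in \cite{abbp}. Open Wilson lines \cite{wilson,liu}
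have been used for nonplanar anomalies on bosonic noncommutative space
\cite{nonplanar,as}, and they appear in the deformed Wess--Zumino model
\cite{bfr}. To our knowledge the local anti-holomorphic anomaly superfield has
not been computed, nor has its generalized form.

In this paper we compute both. Section 2 fixes the conventions and reduces the
anomalies to heat kernel coefficients. In section 3 we treat the holomorphic
anomaly. The result \eqref{holo} corrects that of \cite{ci}, whose formula
holds only after a subtraction in the current. In section 4 we derive our main
result, the generalized anti-holomorphic anomaly \eqref{main}. The Wilson
lines are produced by the calculation and are not put into the regulator. For
fundamental matter the result is the conjectured one, \eqref{antiholo}. For
adjoint and bifundamental matter there is a further term. In section 5 we
classify the possible $C$-dependent corrections in SQCD and apply the
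classification to higher loops and to the central charge. The classification
is purely algebraic. Its application beyond one loop assumes a symmetric
renormalization scheme, whose existence we do not prove. We close with a
discussion in section 6.

\section{$\cN=1/2$ Superspace and SQCD}

\subsection{Conventions}

We follow \cite{seiberg,wb}. Space is Euclidean, the weight in the functional
integral is $\exp\int\mathcal L$, and $\Box=\del^\mu\del_\mu$. In the
coordinates $(y,\theta,\thb)$ we put
\begin{equation}
\begin{gathered}
\del_\alpha=\frac{\del}{\del\theta^\alpha},\qquad
s^\mu_\alpha=(\sigma^\mu\thb)_\alpha,\qquad
\yb^\mu=y^\mu-2i\theta s^\mu,\\
D_\alpha=\del_\alpha+2is^\mu_\alpha\del_\mu,\qquad
\Db_\da=-\frac{\del}{\del\thb^\da}.
\end{gathered}
\end{equation}
The operators $I=-\frac14\del^\alpha\del_\alpha$, with
$\del^\alpha=\epsilon^{\alpha\beta}\del_\beta$, and $\bar I=-\frac14\Db^2$
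extract the coefficients of $\theta\theta$ and $\thb\thb$. We will use
\begin{equation}\label{spin}
\del_\alpha\del_\beta=-2\epsilon_{\alpha\beta}I,\qquad
s^{\mu\alpha}s^\nu_\alpha=\eta^{\mu\nu}\thb\thb,\qquad
s^\mu_\alpha C^{\alpha\beta}s^\nu_\beta=C^{\mu\nu}\thb\thb .
\end{equation}
Here $C^{\mu\nu}$ is self-dual and $C^{\mu\nu}C_{\mu\nu}=4\det C$.

On the Grassmann plane waves $e_\pi=\exp(\theta^\alpha\pi_\alpha)$ the
$*$-product is
$e_\kappa*e_\pi=\exp(-\frac12\kappa_\alpha C^{\alpha\beta}\pi_\beta)\,
e_{\kappa+\pi}$. Expanding $f$ and $g$ in plane waves gives
\begin{equation}\label{shift}
f*e_\pi*g=e_\pi\,\Big[f\big(\theta+\tfrac12\pi C\big)*
g\big(\theta-\tfrac12\pi C\big)\Big],\qquad
(\pi C)^\beta=\pi_\alpha C^{\alpha\beta}.
\end{equation}
All nonplanar terms below come from this identity. The operators
$\del_\alpha$, $D_\alpha$ and $\Db_\da$ are derivations of the $*$-product.
For antichiral superfields
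\begin{equation}\label{moyal}
f*g=fg+2\,\thb\thb\,C^{\mu\nu}\del_\mu f\,\del_\nu g .
\end{equation}
One star may be dropped under $\int d^2\theta$, and for antichiral superfields
also under $\int d^4\yb$. Left and right $*$-multiplication are denoted by
$L_f$ and $R_f$. A superfield occurring in an operator acts as $L_f$.

The $U(N)$ vector superfield is taken in the Wess--Zumino gauge of
\cite{seiberg},
$V=-\theta\sigma^\mu\thb A_\mu+i\theta\theta\,\thb\lamb+O(\thb\thb)$. The
component fields then have ordinary gauge transformations, with
$\cD_\mu=\del_\mu+\frac i2A_\mu$. The field strengths are
\begin{equation}
W_\alpha=-\tfrac14\Db^2(e^{-V}*D_\alpha e^V),\qquad
\Wb_\da=\tfrac14D^2(e^V*\Db_\da e^{-V}).
\end{equation}
With the abbreviations
\begin{equation}
\zeta_{\mu\alpha}=(\sigma_\mu\lamb)_\alpha,\qquad
v_\alpha=\cD^\mu\zeta_{\mu\alpha},
\end{equation}
one has $\Wb_\da=i\lamb_\da+O(\thb)$ and
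\begin{equation}
W_\alpha=-i\lambda_\alpha+\theta_\alpha D
-i(\sigma^{\mu\nu}\theta)_\alpha
\big(F_{\mu\nu}+\tfrac i2C_{\mu\nu}\lamb\lamb\big)+\theta\theta\,v_\alpha .
\end{equation}

\subsection{Regularized Ward identities}

Each flavor of SQCD has the Lagrangian
\begin{equation}
\mathcal L=\int d^4\theta\,(\Sb*e^V*S+T*e^{-V}*\Tb)
+\int d^2\theta\,m\,T*S+\int d^2\thb\,\mb\,\Sb*\Tb .
\end{equation}
The Konishi current is $\cK=\Sb*e^V*S$. The variations
$\delta S=S*\varepsilon$ and $\delta\Sb=\bar\varepsilon*\Sb$ lead to
\begin{equation}\label{ward}
\tfrac14\Db^2\cK=m\,T*S+\cA_+,\qquad
\tfrac14D^2\cK=\mb\,\Sb*\Tb+\cA_- ,
\end{equation}
where $\cA_\pm$ are the anomalies.

As in \cite{ci} we use Pauli--Villars flavors. They have masses $M_i$ and
signs $c_i$, with $c_0=1$ and $M_0^2=m\mb$ for the physical flavor. We impose
$\sum_ic_iM_i^{2n}=0$ for $n=0,1$ and for as many further $n$ as convergence
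requires. The current summed over $i$ obeys the classical identities, so
$\cA_\pm$ are the limits of the mass terms of the regulators. We work to
arbitrary order in a smooth background $V$ of compact support.

Integrating out one flavor gives the inverse superdeterminant of
\begin{equation}
\begin{pmatrix} m&-\frac14\Db^2e^{-V}\\[2pt] -\frac14D^2e^V&\mb\end{pmatrix},
\end{equation}
acting on $(S,\Tb)$. The products of the off-diagonal entries are
\begin{equation}
\Box_+=\tfrac1{16}\Db^2e^{-V}D^2e^V,\qquad
\Box_-=\tfrac1{16}D^2e^V\Db^2e^{-V},
\end{equation}
acting on chiral and antichiral superfields respectively. Let $\STr_\pm$ be
the supertraces on these two spaces, and define $h_\pm$ by
\begin{equation}\label{hdef}
\begin{split}
\STr_+\big(R_\varepsilon e^{t\Box_+}\big)
&=\int d^4y\,d^2\theta\;\varepsilon\,h_+(t),\\
\STr_-\big(R_{\bar\varepsilon}e^{t\Box_-}\big)
&=\int d^4\yb\,d^2\thb\;\bar\varepsilon\,h_-(t).
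\end{split}
\end{equation}
A source for $m\,T*S$ replaces $m$ by $m(1+R_\varepsilon)$. Hence
\begin{equation}\label{proper}
\langle m\,T*S\rangle=-m\mb\int_0^\infty dt\;e^{-tm\mb}\,h_+(t),
\end{equation}
and the same formula with $h_-$ gives $\langle\mb\,\Sb*\Tb\rangle$. We will
find $h_\pm=t^{-1}h_\pm^{(-1)}+h_\pm^{(0)}+O(t)$. If the pole is present, we
define the physical mass term by subtracting $e^{-t\mu^2}t^{-1}h^{(-1)}$ from
the integrand of \eqref{proper}. Summing over the regulators gives, up to
terms that vanish as $M_i\to\infty$,
\begin{equation}\label{PV}
\cA_\pm=\Lambda^2h_\pm^{(-1)}+h_\pm^{(0)},\qquad
\Lambda^2=\sum_{i\ge1}c_iM_i^2\ln\frac{M_i^2}{\mu^2}.
\end{equation}

We need the following standard facts \cite{heat}. For an operator
$H=\nabla^\mu\nabla_\mu+E$ with matrix coefficients on flat space,
\begin{equation}\label{dewitt}
e^{tH}\sim\int\frac{d^4\xi}{(4\pi t)^2}\,e^{-\xi^2/4t}
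\sum_{n\ge0}t^na_n(\xi)\,e^{\xi\cdot\del},
\end{equation}
where $a_n(\xi)$ is the DeWitt coefficient at the points $(y,y+\xi)$. It
contains at most $n$ factors of $E$. The part with exactly $n$ factors is the
term of order $n$ in $E$ of $e^{\xi\cdot\nabla+E}e^{-\xi\cdot\del}$. At
$\xi=0$, with $\Omega_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$,
\begin{align}
a_0&=1,\qquad a_1=E,\qquad
a_2=\tfrac12E^2+\tfrac16\nabla^2E+\tfrac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu},
\label{a2}\\
a_3&=\tfrac16E^3+\tfrac1{12}\big(E\,\nabla^2E+\nabla^2E\,E
+\nabla_\mu E\,\nabla^\mu E\big)+\dots,\label{a3}
\end{align}
where the omitted terms are at most linear in $E$.

\section{Holomorphic Anomaly: Nonplanar Terms}

We claim that
\begin{equation}\label{holo}
\begin{gathered}
\cA_+=\frac1{64\pi^2}\big(\tr W^\alpha*W_\alpha+\cP\big),\\
\cP=\Big(4\Lambda^2+\frac23\Box\Big)\cG
+\det C\,\Big(2\tr vv+\frac13\del_\mu u^\mu\Big),
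\end{gathered}
\end{equation}
where
\begin{align}
\cG&=C^{\alpha\beta}\del_\alpha\tr W_\beta
=iC^{\mu\nu}\tr F_{\mu\nu}-2\det C\,\tr\lamb\lamb
+2C^{\alpha\beta}\theta_\alpha\tr v_\beta,\\
u^\mu&=\del^\mu\tr\lamb\lamb-2\tr\zeta^\mu v .
\end{align}

To see this, expand the spinor covariant derivative in $\thb$:
\begin{equation}\label{nabla}
e^{-V}D_\alpha e^V=\del_\alpha+2is^\mu_\alpha\nabla_\mu+\thb\thb\,W_\alpha,
\qquad
\nabla_\mu=\del_\mu+\tfrac i2(A_\mu+i\theta\zeta_\mu).
\end{equation}
The operator $\Box_+$ is $-\frac14$ times the $\thb\thb$ coefficient of the
square of \eqref{nabla}. By \eqref{spin},
\begin{equation}\label{boxplus}
\Box_+=\nabla^\mu\nabla_\mu+E,\qquad
E=-\tfrac12W^\alpha\del_\alpha-\tfrac14w,\qquad
w=\del^\alpha W_\alpha=-2D+2\theta v .
\end{equation}
Since $*$-multiplication contains no $y$-derivatives, this is an ordinary
Laplace operator on the $4N$ components of $S$, and \eqref{a2} applies.

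Let $\str$ be the supertrace over these components. For
$P=f_0+f_1^\alpha\del_\alpha+f_2I$, with the $f$'s acting by left
$*$-multiplication, we have
\begin{equation}\label{rho}
\begin{gathered}
\str(R_\varepsilon P)=\int d^2\theta\;\varepsilon\,\rho(P),\\
\rho(P)=\tr\big(f_2-2C^{\alpha\beta}\del_\alpha f_{1\beta}-4\det C\,If_0\big).
\end{gathered}
\end{equation}
Indeed, if an operator maps $e_\pi$ to $p(\theta,\pi)e_\pi$, its supertrace is
$\int d^2\theta\,\tr[p]$. The bracket takes the part quadratic in $\pi$, with
$[\pi_\alpha\pi_\beta]=-2\epsilon_{\alpha\beta}$. We compute $p$ from
\eqref{shift}, drop the star under the integral and shift $\theta$. The
result is $\varepsilon(\theta)$ times
$f_0+f_1^\alpha\pi_\alpha+\frac12f_2\pi_1\pi_2$, with the $f$'s evaluated at
$\theta+\pi C$. Expanding in $\pi$ gives \eqref{rho}.

It follows at once that $\rho(1)=0$ and $\rho(E)=\cG$. The connection commutes
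with $R_\varepsilon$, so commutators with it drop out of the supertrace and
$\rho(\nabla^2E)=\Box\cG$. The two remaining terms are evaluated in the
appendix:
\begin{equation}\label{two}
\begin{split}
\rho\big(\tfrac12E^2\big)
&=\tfrac14\tr W^\alpha*W_\alpha+\tfrac14\det C\,\tr vv,\\
\rho\big(\tfrac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}\big)
&=\tfrac1{12}\det C\,\big(3\tr vv+\del_\mu u^\mu\big).
\end{split}
\end{equation}
Since $16\pi^2h_+=t^{-1}\rho(a_1)+\rho(a_2)+O(t)$, equation \eqref{PV} now
gives \eqref{holo}.

Let us compare with \cite{ci}, where $\cP$ is absent. If $R_\varepsilon$ is
replaced by $L_\varepsilon$, then $\varepsilon$ can be absorbed into $P$. The
last two terms of $\rho$ integrate to zero, and the anomaly is exactly
$\tr W*W/64\pi^2$. This is the planar anomaly of $\delta S=\varepsilon*S$,
whose current is $\tr(S*\Sb*e^V)$. The anomaly of $\cK$ is nonplanar, because
$V$ and $\varepsilon$ act on opposite sides of $S$.

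The term $\cG$ can be checked in components. Take $N=1$ and keep only
$F_{\mu\nu}$. After the auxiliary fields are eliminated, a flavor of mass $M$
has the vertex $-\frac i2MC^{\mu\nu}F_{\mu\nu}\Ab_S\Ab_T$ (see the component
Lagrangian in \cite{ass}). To first order in $F_{\mu\nu}$ this gives
\begin{equation}
\langle MA_TA_S\rangle=-\frac i2\,C^{\mu\nu}F_{\mu\nu}(p)\,M^2
\int\frac{d^4q}{(2\pi)^4}\frac1{(q^2+M^2)((q+p)^2+M^2)} .
\end{equation}
At this order $A_TA_S$ is the average of the lowest components of $T*S$ and
$S*T$. The bubble is indeed the average of the nonplanar result, with
$\rho(E)=iC^{\mu\nu}F_{\mu\nu}$, and the vanishing planar one.

Finally, $\cP$ has no $\theta\theta$ component, so $D^2(\thb\thb\,\cP)=0$.
The subtracted current
\begin{equation}\label{Kprime}
\cK'=\cK+\frac1{64\pi^2}\,\thb\thb\,\cP
\end{equation}
therefore obeys the holomorphic relation of \cite{ci}, and has the same
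anti-holomorphic anomaly as $\cK$. The explicit $\thb$ is compatible with the
unbroken supersymmetry.

\section{Anti-holomorphic Anomaly: Open Wilson Lines}

\subsection{Generalized anomaly}

Let $\phi$ be an antichiral $N\times N'$ matrix coupled to two vector
superfields $V$ and $V'$. Then
\begin{equation}
\Box_-=\tfrac1{16}D^2\,\mathsf U\Db^2\mathsf U^{-1},\qquad
\mathsf U\phi=e^V*\phi*e^{-V'} .
\end{equation}
Adjoint matter has $V'=V$. Fundamental matter has $N'=1$ and $V'=0$. Consider
the variation $\delta\phi=X*\phi*Y$, where $X$ and $Y$ are arbitrary bosonic
antichiral matrices, one of them of compact support. Its anomaly is the
regularized Jacobian
\begin{equation}
\cA_-[X,Y]=\lim_{t\to0}\STr_-\big(L_XR_Y\,e^{t\Box_-}\big).
\end{equation}
The nonlinear variations of \cite{cdsw} are included, since their
linearizations are sums of terms $L_XR_Y$.

By \eqref{moyal}, antichiral superspace is a Moyal space with nilpotent
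parameter, $[\yb^\mu,f]_*=4\,\thb\thb\,C^{\mu\nu}\del_\nu f$. As in
noncommutative gauge theory \cite{wilson,liu}, we introduce a covariant
coordinate and a straight open Wilson line with insertions smeared along it:
\begin{equation}\label{owl}
\begin{gathered}
\hat y^\mu=\yb^\mu+2i\,\thb\thb\,C^{\mu\nu}A_\nu,\\
\cO_X(k,\pib)=\int d^4\yb\;
\tr\Big[X*\exp_*\big(ik\cdot\hat y+\pib\Wb\big)\Big].
\end{gathered}
\end{equation}
Here $\pib$ is a fermionic momentum as in \cite{dglvz}, with
$\int d^2\pib\,\pib\pib=1$. Let $\cO'_Y$ be the same object built from $V'$.
We claim that the limit exists and that, exactly in $C$,
\begin{equation}\label{main}
\boxed{\begin{aligned}
\cA_-[X,Y]={}&-\frac1{16\pi^2}\int d^2\thb\,d^2\pib\,\frac{d^4k}{(2\pi)^4}\;
\cO_X(k,\pib)\,\cO'_Y(-k,-\pib)\\
&-\frac{\det C}{32\pi^2}\int d^4y\,\Big[
\tr(X\lamb\lamb)\tr(Y\lamb'\lamb')\\
&\qquad\qquad\qquad
+\tfrac13\tr\big(X\{\lamb_\da,\lamb_\db\}\big)
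\tr\big(Y\{\lamb'^{\da},\lamb'^{\db}\}\big)\Big].
\end{aligned}}
\end{equation}
In the last two lines $X$ and $Y$ stand for their lowest components. At $C=0$
this reduces to the generalized Konishi anomaly of \cite{cdsw}.

\subsection{Heat kernel}

Let $\cR$ be the algebra of sums of tensors $f\otimes g$, with the graded
product for which $(f\otimes g)\phi=f*\phi*g$ on bosonic $\phi$ is a
representation. We keep the two factors as functions of separate superspace
points. Derivatives of the first and second factor carry superscripts $L$ and
$R$. Both are derivations of $\cR$, and the graded commutator with $D_\alpha$
acts on $\cR$ as $D^L_\alpha+D^R_\alpha$. Put
\begin{equation}
\begin{gathered}
\bar\nabla_\da=\mathsf U\Db_\da\mathsf U^{-1},\qquad
\{D_\alpha,\bar\nabla_\da\}=-2i\sigma^\mu_{\alpha\da}\nabla_\mu,\\
\ell=\Wb\otimes1,\qquad r=1\otimes\Wb',\qquad \sW=\ell-r .
\end{gathered}
\end{equation}
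At $\thb=0$ the connection in $\nabla_\mu$ is the difference of the left and
right connections \eqref{nabla}. The definition of $\Wb$ shows that the spinor
derivatives of the connection are
\begin{equation}\label{Dnabla}
D^L_\alpha\nabla_\mu=\tfrac i2(\sigma_\mu\ell)_\alpha,\qquad
D^R_\alpha\nabla_\mu=-\tfrac i2(\sigma_\mu r)_\alpha .
\end{equation}
Both $D^L$ and $D^R$ annihilate $\ell$, $r$ and $X\otimes Y$.

We extend $\Box_-$ to all superfields by the covariant d'Alembertian
(cf.\ \cite{pr})
\begin{equation}
\begin{gathered}
H=\tfrac1{16}\{D^\alpha,[D_\alpha,\bar\nabla_\da\bar\nabla^\da]\}
=\nabla^\mu\nabla_\mu+\bar E,\\
\bar E=\tfrac12\sW_\da\bar\nabla^\da+\tfrac14(\bar\nabla_\da\sW^\da).
\end{gathered}
\end{equation}
The first expression shows that $H$ commutes with $D_\alpha$ and equals
$\Box_-$ on antichiral superfields. The second shows that in the coordinates
$(y,\theta,\thb)$ it is a Laplace operator with matrix coefficients. So
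\eqref{dewitt} applies.

Move all $\Db$'s in $a_n(\xi)$ to the right, and call the coefficient of
$\bar I$ $b_n(\xi)$. Its Taylor coefficients in $\xi$ lie in $\cR$. Since
$\{D,\Db\}$ contains no $\Db$, the coefficient of $\bar I$ in
$[D_\alpha,e^{tH}]=0$ reads
\begin{equation}\label{anti}
(D^L_\alpha+D^R_\alpha)\,b_n(\xi)=0 .
\end{equation}
Only the commutation relations were used, so this is an identity in $\cR$.

Two factors of $\bar E$ are needed to produce $\bar I$. Hence $b_0=b_1=0$. In
a term quadratic in $\bar E$, the coefficient of $\bar I$ is obtained by the
replacement $\bar E\cdots\bar E\to\frac12\sW_\da\cdots\sW^\da$. The
description of $a_2(\xi)$ below \eqref{dewitt} then gives
\begin{equation}\label{b2}
b_2(\xi)=-\int d^2\pib\;e^{\xi\cdot\nabla+\pib\sW}\,e^{-\xi\cdot\del}.
\end{equation}

To take the antichiral supertrace, we apply the operator to
$(\thb-\thb')^2e^{ip\yb}$, put $\thb'=\thb$ and multiply by $e^{-ip\yb}$. We
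then take the color trace, set $\theta=0$ and integrate over $p$, $y$ and
$\thb$. Only the coefficient of $\bar I$ survives at $\thb'=\thb$. Now
$e^{ip\yb}=e^{ipy}e_\pi$ with $\pi=2p_\mu s^\mu$, so \eqref{shift} yields
\begin{equation}\label{trace}
\begin{split}
\STr_-\big(L_XR_Ye^{t\Box_-}\big)\sim{}&\frac1{16\pi^2}
\int d^4y\,d^2\thb\int\frac{d^4\xi\,d^4p}{(2\pi)^4}\,
e^{ip\xi-\xi^2/4t}\\
&\times\tau\Big[e^{\Sigma}\,(X\otimes Y)\,(b_2+tb_3+\dots)\Big].
\end{split}
\end{equation}
Here $\tau[f\otimes g]=(\tr f*\tr g)|_{\theta=0}$ and
$\Sigma=p_\mu s^\mu_\alpha C^{\alpha\beta}(\del^L_\beta-\del^R_\beta)$.
Substituting $\del_\beta=D_\beta-2is^\nu_\beta\del_\nu$ and using \eqref{spin}
and \eqref{anti}, we obtain
\begin{equation}\label{four}
\begin{split}
e^\Sigma={}&1-2i\,\thb\thb\,C^{\mu\nu}p_\mu(\del^L_\nu-\del^R_\nu)\\
&+2p_\mu s^\mu_\alpha C^{\alpha\beta}D^L_\beta
-\det C\;\thb\thb\,p^2(D^L)^2 .
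\end{split}
\end{equation}
There are no further terms, since each power of $p$ comes with a $\thb$. The
integrals over $p$ and $\xi$ replace $p_\mu$ by $i\,\del/\del\xi^\mu$ at
$\xi=0$. As $t\to0$ the first three terms of \eqref{four} see only $b_2$,
while the fourth also sees $b_3(0)$.

\paragraph{The first two terms.}
Together they evaluate $(X\otimes Y)\,b_2(\xi)$ at
$\xi^\mu=2\,\thb\thb\,C^{\mu\nu}(\del^L_\nu-\del^R_\nu)$. At this nilpotent
argument the connection in \eqref{b2} may be replaced by
$\frac i2(A_\mu\otimes1-1\otimes A'_\mu)$. This is because it occurs at most
once, the other factors are independent of $\theta$ at $\thb=0$, and $\tau$
sets $\theta=0$. For the same reason the star in $\tau$ can be dropped in the
term linear in $\xi$. In the term without $\xi$ both traces are antichiral,
and the star can be dropped under the integral.

The left and right parts of \eqref{b2} factorize:
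\begin{equation}
b_2=-\int d^2\pib\;\omega\otimes\omega'^{-1},\qquad
\omega={\rm P}\exp_*\int_0^1du\,
\big(\tfrac i2\xi\cdot A+\pib\Wb\big)(\yb+u\xi),
\end{equation}
with $u$ increasing to the right. We Fourier transform the left trace with
$e^{ik\yb}$ and the right trace with $e^{-ik\yb}$. Then
\begin{equation}\label{length}
\xi^\mu=-4i\,\thb\thb\,C^{\mu\nu}k_\nu .
\end{equation}
This is exactly the translation generated by $e^{ik\yb}$, since
$[ik\cdot\yb,f]_*=\xi\cdot\del f$. Moreover
$\frac i2\xi\cdot A=ik\cdot(\hat y-\yb)$. The Dyson expansion therefore gives
\begin{equation}\label{dyson}
\begin{split}
\omega*e^{ik\yb}&=\exp_*\big(ik\cdot\hat y+\pib\Wb\big),\\
e^{-ik\yb}*\omega'^{-1}&=\exp_*\big(-ik\cdot\hat y'-\pib\Wb'\big).
\end{split}
\end{equation}
We have obtained the first line of \eqref{main}.

\paragraph{The third term.}
By \eqref{Dnabla}, the part of $D^L_\beta b_2$ linear in $\xi$ has the form
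$\xi^\mu(\sigma_\mu\bar\eta)_\beta$ for some $\bar\eta\in\cR$. Its
contribution contains
$\sigma^\mu_{\alpha\da}C^{\alpha\beta}\sigma_{\mu\beta\db}
\propto C^{\alpha\beta}\epsilon_{\alpha\beta}$, and so vanishes.

\paragraph{The fourth term.}
Apart from the factor $X\otimes Y$, it contributes
\begin{equation}\label{fourth}
\det C\;\thb\thb\,(D^L)^2
\Big(-\frac2t\,b_2+\del_\xi^2b_2-2b_3\Big)\Big|_{\xi=0}
\end{equation}
to the argument of $\tau$. The pole is absent because
$b_2(0)=\frac14\sW\,\sW$ is annihilated by $D^L$. This proves that the limit
exists.

For the next term in \eqref{fourth} we use
$e^{\eta D^L}=1+\eta D^L-\frac14\eta\eta\,(D^L)^2$. This operator adds
$\frac i2\xi^\mu\eta\sigma_\mu\ell$ to the exponent in \eqref{b2}. Each $\eta$
comes with a $\xi$, so at order $\eta\eta\,\xi^2$ we may drop
$\xi\cdot\nabla$. What remains is the $\eta\eta$ part of
\begin{equation}
-\int d^2\pib\;\exp\big(\tfrac i2\xi^\mu\eta\sigma_\mu\ell+\pib\ell\big)\,
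e^{-\pib r}.
\end{equation}
The first exponent is a single Grassmann spinor contracted with $\ell$, so its
series stops at second order. The $\eta\eta$ part is thus
$\frac1{16}\xi^2\eta\eta\,\ell\ell\cdot\frac14rr$, and
\begin{equation}\label{q1}
(D^L)^2\,\del_\xi^2b_2(0)=-\tfrac12\,\ell\ell\;rr .
\end{equation}

For the last term, \eqref{anti} gives
$(D^L)^2b_3=-D^{L\alpha}D^R_\alpha b_3$. Consider the contributions to
$b_3(0)$ from $\bar E^3$, $\bar E\nabla^2\bar E$ and $\nabla^2\bar E\,\bar E$
in \eqref{a3}. Each is a product of undifferentiated $\sW$'s and one further
factor, $\bar\nabla\sW$ or $\nabla^2\sW$. That factor is the sum of a purely
left and a purely right term. So $D^LD^R$ annihilates all of these
contributions. The only one left is the mixed part of
$\frac1{24}\nabla_\mu\sW\,\nabla^\mu\sW$, which is
$-\frac1{12}\nabla_\mu\ell_\da\nabla^\mu r^\da$. From \eqref{Dnabla},
\begin{equation}
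D^L_\alpha(\nabla_\mu\ell_\da)
=\tfrac i2\sigma_{\mu\alpha\db}\{\ell^\db,\ell_\da\},\qquad
D^R_\alpha(\nabla_\mu r_\da)
=-\tfrac i2\sigma_{\mu\alpha\db}\{r^\db,r_\da\}.
\end{equation}
Contracting with
$\sigma^\mu_{\alpha\da}\sigma_{\mu\beta\db}
=-2\epsilon_{\alpha\beta}\epsilon_{\da\db}$, we find
\begin{equation}\label{q2}
(D^L)^2b_3(0)=-\tfrac1{12}\{\ell_\da,\ell_\db\}\{r^\da,r^\db\}.
\end{equation}
Thus \eqref{fourth} equals
\begin{equation}
\det C\;\thb\thb\,\Big(-\tfrac12\ell\ell\;rr
+\tfrac16\{\ell_\da,\ell_\db\}\{r^\da,r^\db\}\Big).
\end{equation}
Right multiplication reverses the order of the fermionic factors, so
$rr=1\otimes(\Wb'*\Wb')$ and
$\{r^\da,r^\db\}=-1\otimes\{\Wb'^{\da},\Wb'^{\db}\}_*$. Putting $\Wb=i\lamb$
gives the last two lines of \eqref{main}, and completes its derivation.

The holomorphic operator provides an independent check of the
$\ell\ell\,rr$ term. Take $X=Y=1$ and a background containing only constant
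$\lamb$ and $\lamb'$, and work per unit volume. At each momentum $\Box_+$ and
$\Box_-$ are products of the same two finite matrices in opposite orders, so
their heat supertraces agree. Consider the terms quadratic in both gauginos.
The Wilson lines contain none. On the holomorphic side
$W^\alpha=C^{\alpha\beta}\theta_\beta\,\lamb\lamb$, and
$\str(C^{\alpha\beta}\theta_\beta\del_\alpha)^2=2\det C$ for each color
component. The cross term in $\frac12E^2$ then gives
$-\det C\,\tr\lamb\lamb\,\tr\lamb'\lamb'/32\pi^2$, and the cross term in
$\Omega^2$ vanishes. This agrees with \eqref{main}, because
$\tr\{\lamb_\da,\lamb_\db\}=0$. A double-trace term of this form is present in
the divergences found in \cite{pr,gpr}. The last line of \eqref{main} vanishes
in that integrated quantity.

\subsection{SQCD}

Now put $N'=1$, $V'=0$, $X=1$ and $Y=\bar\varepsilon$. The double-trace terms
vanish, and $\cO'_Y$ is the Fourier transform of $\bar\varepsilon$. By
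\eqref{hdef} and \eqref{PV},
\begin{equation}\label{antiholo}
\boxed{\begin{gathered}
\tfrac14D^2\cK=\mb\,\Sb*\Tb+\frac1{64\pi^2}\,\cSb,\\
\int d^4\yb\;e^{ik\yb}\,\cSb=-4\int d^2\pib\int d^4\yb\;
\tr\exp_*\big(ik\cdot\hat y+\pib\Wb\big).
\end{gathered}}
\end{equation}
This is the open Wilson line completion conjectured in \cite{ci}.

We can expand it with \eqref{dyson}. The displacement of the two $\Wb$'s along
the line gives $\frac12\xi\cdot\del\,\tr\Wb\,\Wb$, which drops out because
$\xi\cdot k=0$. The insertion of $\frac i2\xi\cdot A$ remains, and
\begin{equation}\label{Sbar}
\cSb=\tr\Wb_\da*\Wb^\da
+2i\,\thb\thb\,C^{\mu\nu}\del_\mu\tr(A_\nu\lamb\lamb).
\end{equation}
The component expansion of $\tr\Wb*\Wb$ is known \cite{ci,ass}. It contains
the non-invariant term $-2i\,\thb\thb\,C^{\mu\nu}\del_\mu\tr(A_\nu\lamb\lamb)$,
which is cancelled exactly. We are left with
\begin{equation}\label{Scomp}
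\cSb=\tr\Wb_\da\Wb^\da\big|_{C=0}
+\thb\thb\,\Big(-iC^{\mu\nu}\tr(F_{\mu\nu}\lamb\lamb)
+\det C\,\tr(\lamb\lamb)^2\Big).
\end{equation}
The bracket is also the $C$-dependent part of the $\theta\theta$ component of
$\tr W*W$ \cite{seiberg}. It therefore cancels in the difference of the two
top components, which is the anomaly of the axial current.

\section{Higher Loops: Adler--Bardeen Theorem and Central Charge}

\subsection{A selection rule}

We return to $U(N)$ SQCD with $N_{\rm f}$ flavors, and keep the auxiliary
fields. The matter components $(A,\psi,F)$ and $(\Ab,\bar\psi,\bar F)$ are
parametrized as in \cite{ito}, so that they have ordinary gauge
transformations. Following \cite{renorm,imaanpur}, we regard $C$ and the
masses as spurions. Lorentz symmetry and an $R$-symmetry are then restored. So
is the axial symmetry, under which $(A,\psi,F)$ have charge $1$, their
conjugates $-1$, and $m,\mb$ have charges $-2,2$.

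Choose $R(\theta)=1$ and $R(A)=\frac23$. Let $\Delta$ be the mass dimension
and put $\chi=\Delta+\frac32R$. The weights are
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\chi=0$&$\chi=1$&$\chi=2$&$\chi=3$&$\chi=4$\\ \hline
$\Ab,\ F,\ \lamb,\ \mb$&$\psi,\ \cD_\mu$&
$A,\ \bar\psi,\ D,\ F_{\mu\nu},\ m,\ C$&$\lambda$&$\bar F$\\ \hline
\end{tabular}
\end{center}
The Lagrangian has $\chi=4$, the supercharge $Q_\alpha$ lowers $\chi$ by one,
and $\chi(\theta)=1$, $\chi(\thb)=-2$.

By a local operator we mean a gauge invariant polynomial in the entries of the
table. No entry has negative weight, so we have two rules.
\begin{itemize}
\item[(a)] A monomial with $\chi=0$ has no $C$, no derivative and no undotted
index.
\item[(b)] A monomial with $\chi=1$ has no $C$ and exactly one undotted index,
carried by a $\cD_\mu$ or a $\psi$.
\end{itemize}

\subsection{Consistent anomalies}

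A local superfield is an expression
$e^{\theta Q}(O_0+\thb O_1+\thb\thb\,O_2)$, where the $O_i(y)$ are local
operators and $Q$ acts by the $\cN=1/2$ transformations \cite{seiberg,ito}. We
call a pair $(\cA_+,\cA_-)$ of local superfields \emph{consistent} if
\begin{itemize}
\item[(i)] $\cA_+$ is chiral with $\chi=6$, and $\cA_-$ is antichiral with
$\chi=0$;
\item[(ii)] both are Lorentz scalars of dimension 3 and axial charge zero;
\item[(iii)] $\cA_+|_{\theta\theta}-\cA_-|_{\thb\thb}$ is a total derivative.
\end{itemize}
By \eqref{Scomp}, the pair $(\tr W*W,\cSb)$ is consistent. A pair is
\emph{trivial} if it equals $(\frac14\Db^2\cM,\frac14D^2\cM)$ for a local
superfield $\cM$. Such a pair is removed from \eqref{ward} by
$\cK\to\cK-\cM$.

We claim that \emph{every consistent pair which vanishes at $C=0$ is trivial}.
The proof has four steps.

First, write $\cA_-=\beta_0+\thb\beta_1+\thb\thb\,\beta_2$ as a function of
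$\yb$. Every term contains $C$, so $\beta_0=0$ by (a). The operator $\beta_1$
has $\chi=2$, so it is $C^{\alpha\beta}$ times an operator with $\chi=0$. By
(a) the indices of $C$ cannot be contracted, and $\beta_1=0$. The superfield
$\cM=-\thb\thb\,\cA_+$ gives the trivial pair $(\cA_+,\thb\thb\,I\cA_+)$.
Subtracting it leaves a pair $(0,\thb\thb\,\beta)$. Here $Q_\alpha\beta=0$,
$\beta$ is a total derivative, and $\Delta(\beta)=\chi(\beta)=4$.

Second, we show that $\beta$ is the divergence of a gauge invariant current.
The quantity $\chi-\Delta$ equals 3 for $C$ and vanishes for $\cD_\mu$,
$F_{\mu\nu}$ and $m\mb$. So each monomial of $\beta$ contains a field
$\varphi$ other than the gauge field. Let $\beta^{(n)}$ be the part of degree
$n\ge1$ in these fields. Euler's identity and covariant integration by parts
give
\begin{equation}
n\,\beta^{(n)}=\sum_\varphi\varphi\,\frac{\delta}{\delta\varphi}
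\int d^4y\,\beta^{(n)}+\del_\mu(\text{local operator})^\mu .
\end{equation}
The integral vanishes. Hence $\beta=\del_\mu j^\mu$ for a local operator
$j^\mu$ with $\Delta=\chi=3$ that vanishes at $C=0$. Its weight allows exactly
one $C$. By (b) and Lorentz covariance,
\begin{equation}
\beta=C^{\mu\nu}\del_\mu O_\nu,\qquad \chi(O_\nu)=1,\qquad\Delta(O_\nu)=4 .
\end{equation}

Third, $O_\nu$ is annihilated by $Q$. Indeed, (a) implies
$Q_\gamma O_{\beta\da}=\epsilon_{\gamma\beta}P_\da$, where $P_\da$ contains no
derivatives. The condition $Q_\gamma\beta=0$ holds for all $C$, so it gives
$\sigma^\mu_{\alpha\da}\del_\mu P^\da=0$ identically in the fields. The first
derivatives of the fields are independent variables. Thus $P_\da$ is a
constant spinor, and it vanishes by Lorentz covariance.

Fourth, we list the candidates for $O_\nu$. By (b), the dimension and the
axial charge, they are
\begin{equation}\label{list}
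\begin{gathered}
\del_\nu\tr\lamb\lamb,\qquad\tr\zeta_\nu v,\qquad
\del_\nu(\Ab F),\qquad\Ab\,\cD_\nu F,\qquad\mb\,\del_\nu(\Ab_S\Ab_T),\\
\Ab\,\zeta_\nu\psi,\qquad\mb\,\Ab_S\cD_\nu\Ab_T .
\end{gathered}
\end{equation}
Flavor indices are arbitrary, and unlabelled matter fields are both of type
$S$ or both of type $T$. For $N>1$ we include the versions in which each
gaugino is traced separately. Gradients do not contribute to $\beta$ and, as
gradients of operators with $\chi=0$, are annihilated by $Q$. We may discard
them. Next, $\tr\zeta_\nu v$ is proportional to the $\theta\theta$ component
of $e^{\theta Q}\tr\zeta_\nu\lambda$, and likewise for the double trace. The
$\theta\theta$ component of $e^{\theta Q}(\Ab\,\cD_\nu A)$ is
$\Ab\,\cD_\nu F$ plus a multiple of $\Ab\,\zeta_\nu\psi$. Such top components
are annihilated by $Q$, and after subtracting them only the second line of
\eqref{list} remains.

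Under a supersymmetry transformation with parameter $\eta$, the operators in
that line go into nonzero multiples of $\Ab(\eta\zeta_\nu)F$ and
$\mb\,\Ab_S(\eta\zeta_\nu)\Ab_T$. These are linearly independent off shell,
for all flavor and trace structures. So the remainder vanishes. We conclude
that $\beta=\del^\mu I\mathcal J_\mu$ for a chiral local superfield
$\mathcal J_\mu$. Now take
\begin{equation}
\cM=-\tfrac i2\,s^{\mu\alpha}\del_\alpha\mathcal J_\mu .
\end{equation}
It is linear in $\thb$, so $\Db^2\cM=0$. From
$D^2=-4I+4is^{\nu\alpha}\del_\alpha\del_\nu-4\,\thb\thb\,\Box$ and
\eqref{spin} we get $\frac14D^2\cM=\thb\thb\,\beta$. This proves the claim.

\subsection{Adler--Bardeen theorem}

To apply this beyond one loop we need an assumption. We assume that the theory
and its composite operators can be renormalized in a mass independent way that
commutes with $\del_\mu$ and $Q_\alpha$. The scheme should respect gauge
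invariance and the spurionic symmetries, including the phase rotation of each
matter superfield. We normalize the mass terms so that their integrals
generate $m\,\del/\del m$ and $\mb\,\del/\del\mb$. Additional $C$-dependent
couplings with these symmetries, such as those required in \cite{jjw,gpr}, are
allowed.

By the quantum action principle \cite{ps}, \eqref{ward} then holds in gauge
invariant correlators up to contact terms. Here $\cA_\pm$ are series in
$\hbar$ whose coefficients are local superfields obeying (i) and (ii).
Condition (iii) holds too. The integrated difference of the two equations is
the Ward identity for a constant phase rotation of $S$ and $m$, and every
Feynman graph is invariant under this rotation.

Suppose that at $C=0$ the all-order anomaly is
$\kappa\,(\tr WW,\tr\Wb\,\Wb)$ plus a trivial pair. The trivial pair extends
to $C\ne0$: we keep the three operators $O_i$ in $\cM$ and use the deformed
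$Q$. Subtracting this extension and $\kappa\,(\tr W*W,\cSb)$ from
$(\cA_+,\cA_-)$ leaves a consistent pair that vanishes at $C=0$. It is
therefore trivial. After a local redefinition of $\cK$ we obtain, to all
orders,
\begin{equation}\label{AB}
\begin{split}
\tfrac14\Db^2\cK&=m\,T*S+\kappa\,\tr W^\alpha*W_\alpha,\\
\tfrac14D^2\cK&=\mb\,\Sb*\Tb+\kappa\,\cSb,
\end{split}
\end{equation}
with the same $\kappa$ as at $C=0$. The Adler--Bardeen property of the
undeformed theory \cite{ab,cdsw} says that $\kappa=1/64\pi^2$ for a suitable
normalization of the operators. It thus carries over to both deformed
relations.

\subsection{Central charge}

The central term in $\{Q_\alpha,Q_\beta\}$ is the space integral of
$Q_\alpha J^0_\beta$, where $J^\mu_\beta$ is the supercurrent. The
supercurrent has $\Delta=\frac72$ and $R=-1$, hence $\chi=2$. It may depend on
$C$, and indeed it does \cite{ci}. But $Q_\alpha J^\mu_\beta$ has $\chi=1$.
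Under the assumption above, rule (b) shows that it contains no $C$ at any
order, anomalous terms included.

The central charge is therefore given by the undeformed expression
\cite{ds,cs}. In our normalization it is proportional to the jump across the
domain wall of
\begin{equation}
\mathcal Z=\sum_{\rm flavors}\mb\,\Ab_S\Ab_T
+\frac1{64\pi^2}\big(N\tr'\lamb\lamb-N_{\rm f}\tr\lamb\lamb\big),
\end{equation}
where $\tr'$ keeps only the $SU(N)$ gaugino. This supplies the step that was
assumed in \cite{ci}. Furthermore, the lowest component of \eqref{AB} says
that $\mb\,\Ab_S\Ab_T-\tr\lamb\lamb/64\pi^2$ is $Q$-exact. Hence
\begin{equation}
\mathcal Z=\frac N{64\pi^2}\tr'\lamb\lamb+Q\text{-exact terms}.
\end{equation}
For a wall between $Q$-invariant vacua, the scalars thus bring no dependence
on $C$ beyond that of the antichiral gaugino condensate. That condensate has
been argued to be independent of $C$ in \cite{imaanpur,ass}.

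\section{Discussion}

The two Konishi anomalies respond differently to the deformation, although
both are governed by the shift \eqref{shift}. In the chiral sector the shift
supplies the fermionic loop momenta that the supertrace needs. Terms with
fewer than two spinor derivatives then contribute, and a quadratic divergence
appears. In the antichiral sector the shift separates the ends of the heat
kernel by the vector \eqref{length}, and the parallel transport between them
is the open Wilson line. On bosonic noncommutative space such a separation
suppresses the nonplanar anomaly at generic momentum \cite{nonplanar}. Here
$\xi^2=0$, and there is no suppression.

Several questions remain. The all-order statements in sections 5.3 and 5.4 are
perturbative and depend on the existence of a symmetric scheme. The list
\eqref{list} is specific to SQCD. It becomes longer when there is adjoint
matter or a cubic superpotential, and we have not classified the consistent
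pairs in those cases. It would also be interesting to derive \eqref{main} from
the open string annulus, where the two traces should correspond to the two
boundaries.

\appendix

\section{Components of the holomorphic heat kernel}

Here we derive \eqref{two}. Squaring $E$ in \eqref{boxplus} and using
$\del_\alpha W_\beta-\del_\beta W_\alpha=\epsilon_{\alpha\beta}w$, we get
$4E^2=f_0+f_1^\alpha\del_\alpha+f_2I$ with
\begin{equation}
\begin{gathered}
f_2=2W^\alpha*W_\alpha,\qquad
f_{1\alpha}=W^\beta*\del_\alpha W_\beta+\tfrac12[w,W_\alpha]_*,\\
f_0=W^\alpha v_\alpha+\tfrac14w*w .
\end{gathered}
\end{equation}
Expanding the $*$-products,
\begin{equation}
\tr f_{1\alpha}=-\tfrac12\del_\alpha\tr(W^\beta W_\beta)
-C^{\gamma\delta}\tr\big(\epsilon_{\delta\alpha}\,\del_\gamma W^\beta\,v_\beta
+\del_\gamma W_\alpha\,v_\delta\big).
\end{equation}
The first term is annihilated by $C^{\rho\alpha}\del_\rho$. For the others we
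use $\del_\rho\del_\gamma W=-2\epsilon_{\rho\gamma}v$,
$\tr v_\alpha v_\delta=\frac12\epsilon_{\alpha\delta}\tr vv$ and
$\epsilon_{\rho\gamma}\epsilon_{\alpha\delta}C^{\rho\alpha}C^{\gamma\delta}
=2\det C$. This gives
\begin{equation}
C^{\rho\alpha}\del_\rho\tr f_{1\alpha}=(-4+2)\det C\,\tr vv,\qquad
I\tr f_0=\big(1-\tfrac12\big)\tr vv .
\end{equation}
By \eqref{rho}, $\rho(4E^2)=2\tr W*W+2\det C\,\tr vv$. This is the first
equation of \eqref{two}.

The curvature of \eqref{nabla} is
$\Omega_{\mu\nu}=\frac i2\mathbb F_{\mu\nu}$, where
\begin{equation}
\mathbb F_{\mu\nu}=F_{\mu\nu}+\tfrac i2C_{\mu\nu}\lamb\lamb
+i\theta(\cD_\mu\zeta_\nu-\cD_\nu\zeta_\mu)
+\tfrac i4\theta\theta\,(\zeta_\mu\zeta_\nu-\zeta_\nu\zeta_\mu).
\end{equation}
By \eqref{rho}, $\rho(\Omega^2)=\det C\;I\tr\mathbb F^2$. The $\theta\theta$
term of $\mathbb F_{\mu\nu}$ is anti-self-dual, so its contraction with
$C_{\mu\nu}$ vanishes. With
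$U=\tr\cD_\mu\zeta_\nu\,\cD^\nu\zeta^\mu$ we find
\begin{equation}
\begin{split}
I\tr\mathbb F^2
&=\tr\cD_\mu\zeta_\nu\,\cD^\mu\zeta^\nu-U+i\tr F^{\mu\nu}\zeta_\mu\zeta_\nu\\
&=U+2\tr vv+i\tr F^{\mu\nu}\zeta_\mu\zeta_\nu .
\end{split}
\end{equation}
In the second line we used
$(\sigma_\mu\bar\psi)(\sigma_\nu\bar\eta)
+(\sigma_\nu\bar\psi)(\sigma_\mu\bar\eta)=2\eta_{\mu\nu}\bar\psi\bar\eta$.
The same identity shows that
$u^\mu=\tr(\zeta_\nu\cD^\nu\zeta^\mu-\zeta^\mu v)$. Therefore
\begin{equation}
\begin{split}
\del_\mu u^\mu&=U-\tr vv+\tr\zeta^\nu[\cD_\mu,\cD_\nu]\zeta^\mu\\
&=U-\tr vv+i\tr F^{\mu\nu}\zeta_\mu\zeta_\nu .
\end{split}
\end{equation}
Hence $I\tr\mathbb F^2=3\tr vv+\del_\mu u^\mu$, which is the second equation
of \eqref{two}.

\end{document}
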